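\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage[T1]{fontenc}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\St}{\mathcal S}
\newcommand{\dwp}{d_{\rm WP}}
\newcommand{\dl}{\delta_{1,1}}
\newcommand{\Hp}{{\mathbb H}^2}
\def\eproof{$\Box$ \medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{\bf \Large Sharp strata separation for the Weil-Petersson completion and a cutting inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bridgeman and Bromberg found the least positive distance $\dl$ between strata in the Weil-Petersson completion of Teichm\"uller space, and showed that it is followed by a gap. We prove that if the nodes of two strata intersect $i$ times and fill a subsurface of Euler characteristic $\chi$, then the distance between the strata lies between $\dl\sqrt{|\chi|}$ and $\dl\sqrt{i}$. Both bounds are sharp and we describe all cases of equality. From this we obtain the optimal gap, the five smallest positive distances with the strata that realize them, and the first accumulation point of the set of distances. The main tool is a sharp Lipschitz bound for the map that cuts a hyperbolic surface along a multicurve and doubles the pieces.
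\end{abstract}

\section{Distances between strata}
The boundary of the Weil-Petersson completion of Teichm\"uller space is a union of strata, one for each multicurve. The distance between two strata is therefore a topological invariant of a pair of multicurves, and one would like to read it off from the way the multicurves cross. In this paper we compute it exactly when the multicurves have no complementary disks, and give sharp bounds in general.

Let $S$ be an orientable hyperbolic surface of finite type and $\overline{\Teich(S)}$ the Weil-Petersson completion of its Teichm\"uller space. For a multicurve $\sigma$ we write $\ell_\sigma$ for the total length function and $\St_\sigma$ for the stratum of surfaces noded exactly along $\sigma$. We abbreviate
$$d(\sigma,\tau)=\dwp(\St_\sigma,\St_\tau).$$
This vanishes when $i(\sigma,\tau)=0$, and Wolpert \cite{Wcompl} showed that otherwise it is bounded below by a positive constant. To describe the best constant, label the curves on the punctured torus $T$ by their slopes in $\mathbb Q\cup\{\infty\}$. The slopes $0$ and $k$ intersect $k$ times, and we set
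$$\delta_k=d(0,k),\qquad \dl=\delta_1.$$

\begin{theorem}[{Bridgeman-Bromberg, \cite{BB}}]\label{BBthm}
If $i(\sigma,\tau)=1$ then $d(\sigma,\tau)=\dl$. If $i(\sigma,\tau)>1$ then $d(\sigma,\tau)\geq 7.61138$.
\end{theorem}
In the remark following their Proposition 2.2 they also obtain
\begin{equation}\label{dnum}
6.59576\le\dl\le 6.63283.
\end{equation}
Earlier bounds on $\dl$ were derived by Brock and Bromberg \cite{BrBr} from volumes of hyperbolic 3-manifolds. For multicurves that are far apart there are coarse estimates with constants depending on $S$. Cremaschi, Rodr\'iguez-Migueles and Yarmola \cite{CRY} compare $d(\sigma,\tau)$ with a volume, and Lackenby and Yazdi \cite{LY} bound Weil-Petersson distance above in terms of the logarithm of an intersection number.

Put $\sigma$ and $\tau$ in minimal position and discard the components of each that do not cross the other. Take a regular neighborhood of what remains and add the complementary regions that are unpunctured disks. We call the result $W(\sigma,\tau)$ the {\em support} of the pair. It may be disconnected, and
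$$|\chi(W(\sigma,\tau))|=i(\sigma,\tau)-\#\{\mbox{complementary unpunctured disks}\}.$$
Our main result is the following.

\begin{theorem}\label{main}
Let $\sigma,\tau$ be multicurves on $S$ with support $W$. Then
$$\dl\sqrt{|\chi(W)|}\ \le\ d(\sigma,\tau)\ \le\ \dl\sqrt{i(\sigma,\tau)}.$$
If no complementary region of $\sigma\cup\tau$ is an unpunctured disk then both inequalities are equalities. Otherwise both are strict.
\end{theorem}

Lifting the slopes $0$ and $1$ to finite covers of $T$ shows that equality occurs for every value of $|\chi(W)|$ and of $i(\sigma,\tau)$. The lower bound can be viewed as a Weil-Petersson counterpart of Miyamoto's sharp bound \cite{Miy} for the volume of a hyperbolic 3-manifold in terms of the Euler characteristic of its geodesic boundary.

Theorem \ref{main} reduces the study of nearby strata to the punctured torus. This lets us replace the estimate in Theorem \ref{BBthm} by a list.

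\begin{theorem}\label{list}
We have $\dl=\delta_1<\delta_2<\delta_3<\delta_4<\sqrt2\,\dl$ and $7.93<\delta_2<8$. If $\sigma,\tau$ are multicurves with $i(\sigma,\tau)=k>0$, then exactly one of the following holds.
\begin{enumerate}
\item The support is a one-holed torus, $k\le4$ and $d(\sigma,\tau)=\delta_k$.
\item The support is not a one-holed torus, $k=2$ and $d(\sigma,\tau)=\sqrt2\,\dl$.
\item $d(\sigma,\tau)>\sqrt2\,\dl$.
\end{enumerate}
\end{theorem}

Thus on every surface of positive genus the optimal replacement for $7.61138$ is $\delta_2$. On a punctured sphere the least positive distance is $\sqrt2\,\dl$, and \cite[Theorem 5.3]{BB} gives the lower bound $10.09656$ when $i(\sigma,\tau)>2$. Here too we find the optimal constant.

\begin{corollary}\label{sphere}
If $S$ is a punctured sphere and $i(\sigma,\tau)>2$, then $d(\sigma,\tau)\ge\sqrt2\,\delta_2>11.21$. Equality holds exactly when $i(\sigma,\tau)=4$ and the support is a four-holed sphere.
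\end{corollary}

Up to finitely many exceptions the list can be continued as far as $2\dl$. By the {\em type} of a pair we mean the homeomorphism class of its support together with the crossing components of $\sigma$ and $\tau$.

\begin{theorem}\label{accum}
The sequence $\delta_k$ increases strictly to $2\dl$. Apart from the pairs of slopes $(0,k)$, only finitely many types of pairs, over all surfaces, have $d(\sigma,\tau)\le2\dl$. In particular $2\dl$ is the smallest accumulation point of the set of all distances between strata.
\end{theorem}

It follows that the sharp implication
$$i(\sigma,\tau)\ge k\quad\Longrightarrow\quad d(\sigma,\tau)\ge\delta_k$$
holds on all surfaces for $k\le4$ and for all $k$ beyond a universal threshold. We do not estimate the threshold, and we do not know whether the implication holds for the finitely many remaining $k$.

\subsubsection*{The cutting inequality}
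Given a multicurve $\sigma$, let $P$ be the surface with boundary obtained by cutting $S$ along $\sigma$, and let $S^\sigma$ be the double of $P$ along its boundary. Cutting a hyperbolic structure along the geodesic $\sigma$ and doubling defines a smooth map
$$\Phi_\sigma\colon\Teich(S)\to\Teich(S^\sigma).$$
It doubles the area and forgets the twists about $\sigma$.

\begin{theorem}\label{cut}
The map $\Phi_\sigma$ is $\sqrt2$-Lipschitz for the Weil-Petersson metrics.
\end{theorem}

No assumption is made on the length of $\sigma$. For the lower bound in Theorem \ref{main} we cut along $\sigma$ and then along $\tau$. This replaces each complementary region of $\sigma\cup\tau$ by a surface with so much symmetry that the shortest path between the strata can be written down. The scheme resembles the chessboard estimates of statistical mechanics \cite{FILS}. Doubling is a familiar device in Weil-Petersson geometry; see for example \cite{Mon} and \cite{Ab}.

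\subsubsection*{Notation and background}
Surfaces may be disconnected, in which case Teichm\"uller space is the Riemannian product over the components. The quantities $d(\sigma,\tau)^2$, $i(\sigma,\tau)$ and $\chi$ are then additive. We use the following known facts.
\begin{enumerate}
\item[(A)] The completion is a $\operatorname{CAT}(0)$ space, and $\Teich(S)$ has negative sectional curvature when $S$ is connected. Length functions are convex on $\Teich(S)$ and extend continuously to the completion with values in $[0,\infty]$. The closure $\overline{\St_\sigma}=\{\ell_\sigma=0\}$ is convex and isometric to $\overline{\Teich(S\smallsetminus\sigma)}$. The interior of a geodesic from a point of $\St_\sigma$ to a point of $\St_\tau$ lies in the stratum of the curves common to $\sigma$ and $\tau$. See \cite{WNielsen,Wcompl}.
\item[(B)] For a simple closed curve $\alpha$, each downward gradient line of $\ell_\alpha$ converges to a point of $\overline{\St_\alpha}$. Moreover $H(\ell_\alpha(X))\le\dwp(X,\St_\alpha)\le\sqrt{2\pi\ell_\alpha(X)}$ for a universal strictly increasing function $H$ with $H(0)=0$. See \cite{Wbeh} and \cite[Proposition 3.2, Theorem 3.3]{BB}.
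\item[(C)] If $\mu$ is a multicurve with $i(\mu,\sigma)=i(\mu,\tau)=0$, then $d(\sigma,\tau)=d(\sigma\cup\mu,\tau\cup\mu)$ \cite[Theorem 4.1]{BB}.
\item[(D)] Lifting hyperbolic structures to a cover of degree $n$ multiplies lengths of paths by $\sqrt n$, since harmonic Beltrami differentials lift to harmonic ones.
\end{enumerate}

\section{Bounding the cutting map}
\subsubsection*{Riera's formula}
Let $R(u)=u\log\left|\frac{u+1}{u-1}\right|-2$. This function is even, and it is positive and decreasing for $u>1$. For geodesics $g,h$ in $\Hp$ put $u(g,h)=\cos\theta$ if they cross at angle $\theta$, and $u(g,h)=\cosh d(g,h)$ if they are disjoint.

\begin{theorem}[{Riera, \cite{Riera}}]\label{riera}
Let $\alpha,\beta$ be simple closed geodesics on a finite area surface $X=\Hp/\Gamma$. Then
$$\langle\nabla\ell_\alpha,\nabla\ell_\beta\rangle=\frac2\pi\Big(\ell_\alpha\delta^\alpha_\beta+\sum R(u(g,h))\Big),$$
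where $\delta^\alpha_\beta$ is the Kronecker delta and the sum is over $\Gamma$-orbits of pairs $(g,h)$, with $g$ a lift of $\alpha$ and $h\neq g$ a lift of $\beta$.
\end{theorem}

\subsubsection*{Strategy}
We rewrite this sum as the mutual energy of $\alpha$ and $\beta$ for the operator $2-\Delta$, less a term that involves only the crossing angles. Cutting along $\sigma$ does not affect the angles between curves in $P$. The energy is the maximum in a variational problem, and cutting enlarges the supply of test functions, as in the classical Neumann bracketing argument. So gradients can only get longer, which is the statement dual to Theorem \ref{cut}.

\subsubsection*{The potential of a geodesic}
For $x\ge0$ let $\phi(x)=1-x\cot^{-1}x$, and for a geodesic $g\subset\Hp$ let $\phi_g(z)=\phi(\sinh d(z,g))$. Potentials of this kind also occur in the Lorentzian Christoffel problem \cite{FV}. On functions of $x=\sinh d(z,g)$ the Laplacian is $\frac d{dx}(1+x^2)\frac d{dx}$. As $((1+x^2)\phi')'=2\phi$ and $\phi'(0)=-\pi/2$, we have
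\begin{equation}\label{pde}
(2-\Delta)\phi_g=\pi\,ds_g
\end{equation}
as distributions, where $ds_g$ is arc length on $g$. Both $\phi_g$ and $|\nabla\phi_g|$ are $O(e^{-2d(z,g)})$.

\begin{lemma}\label{line}
If $d(g,h)>0$ then $\int_h\phi_g\,ds=R(u(g,h))$. If $g$ and $h$ cross at angle $\theta$ then $\int_h\phi_g\,ds=R(u(g,h))+\pi\sin\theta$.
\end{lemma}

{\bf Proof:} Parametrize $h$ by arc length $t$ from the point nearest to $g$. In the first case $\sinh d(h(t),g)=a\cosh t$ with $a=\sinh d(g,h)$. In the second it equals $a|\sinh t|$ with $a=\sin\theta$. Integration by parts gives
\begin{eqnarray*}
\int_0^\infty\phi(a\cosh t)\,dt&=&-1+\int_0^\infty\frac{1+a^2}{1+a^2\cosh^2t}\,dt,\\
\int_0^\infty\phi(a\sinh t)\,dt&=&-1+\frac{\pi a}2+\int_0^\infty\frac{1-a^2}{1+a^2\sinh^2t}\,dt.
\end{eqnarray*}
Substituting $y=\tanh t$, each integral on the right equals $\frac u2\log\left|\frac{u+1}{u-1}\right|$ with $u=u(g,h)$. \eproof

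For a simple closed geodesic $\alpha$ on $X$ define
$$U_\alpha=\frac1\pi\sum_{g}\phi_g,$$
summing over the lifts of $\alpha$. We set $U_\alpha=0$ on the other components of $X$. For bounded Lipschitz functions on $X$ let
$$Q_X(f_1,f_2)=\int_X\big(\langle\nabla f_1,\nabla f_2\rangle+2f_1f_2\big)\,dA,\qquad Q_X(f)=Q_X(f,f).$$

\begin{prop}\label{energy}
The function $U_\alpha$ is bounded and Lipschitz, and $Q_X(U_\alpha,f)=\int_\alpha f\,ds$ for all bounded Lipschitz $f$. If $\alpha$ and $\beta$ are simple closed geodesics with angles $\theta_p$ at their transverse crossings $p$, then
\begin{equation}\label{green}
\langle\nabla\ell_\alpha,\nabla\ell_\beta\rangle=2\int_\beta U_\alpha\,ds-2\sum_p\sin\theta_p.
\end{equation}
If the injectivity radius is at least $\epsilon$ along $\alpha$, then $\|\nabla\ell_\alpha\|\le C(\epsilon)\ell_\alpha$.
\end{prop}

{\bf Proof:} The triangle inequality gives $e^{-2d(z,g)}\le\int_ge^{-2d(z,y)}ds(y)$. Therefore the series for $U_\alpha(z)$ and $\nabla U_\alpha(z)$ are dominated by a constant multiple of
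$$\int_\alpha\ \sum_{A\in\Gamma}e^{-2d(z,Ay)}\,ds(y).$$
If the injectivity radius at $y$ is at least $\epsilon$, the $\epsilon$-balls about the points $Ay$ are disjoint. As $e^{-2d(z,\cdot)}$ is integrable on $\Hp$, the inner sum is then bounded in terms of $\epsilon$. So $U_\alpha$ and $|\nabla U_\alpha|$ are at most $C'(\epsilon)\ell_\alpha$ everywhere.

The identity for $Q_X$ follows from (\ref{pde}) when $f$ has compact support. Since $X$ has finite area, the general case follows by cutting $f$ off in the cusps.

Next fix a lift $h$ of $\beta$, and sort the lifts $g\ne h$ of $\alpha$ into orbits of the stabilizer of $h$. Unfolding gives
$$\pi\int_\beta U_\alpha\,ds=\ell_\alpha\delta^\alpha_\beta+\sum\int_h\phi_g\,ds,$$
with the same index set as in Theorem \ref{riera}. The orbits of crossing pairs correspond to the points $p$, so Lemma \ref{line} gives (\ref{green}). Taking $\beta=\alpha$ gives the last statement. \eproof

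Now let $L=\sum a_j\ell_{\gamma_j}$ be a finite real combination of lengths of simple closed curves, and put $m=\sum a_j\,ds_{\gamma_j}$ and $U=\sum a_jU_{\gamma_j}$. Then $\int U\,dm=Q_X(U)$ and $2\int f\,dm-Q_X(f)=Q_X(U)-Q_X(U-f)$. Hence
\begin{equation}\label{variational}
\frac12\|\nabla L\|^2=\max_f\Big(2\int f\,dm-Q_X(f)\Big)-\sum_{j,k}a_ja_k\sum_{p\in\gamma_j\pitchfork\gamma_k}\sin\theta_p,
\end{equation}
where the maximum is over bounded Lipschitz functions.

\medskip
{\bf Proof of Theorem \ref{cut}:} Let $v$ be a tangent vector at $X$, and put $Y=\Phi_\sigma(X)$ and $w=d\Phi_\sigma(v)$. Let $\iota$ be the reflection of $Y$ in $\partial P$. Let $q\colon Y\to X$ be the map that folds $Y$ onto $P$ and then reglues the boundary. It is continuous, and away from $\partial P$ it is a two-to-one local isometry.

The vector $w$ is tangent to the fixed set of $\iota$, which is the Teichm\"uller space of hyperbolic structures on $P$ with geodesic boundary of arbitrary length. The differentials of the lengths of simple closed curves in $P$, boundary curves included, span the cotangent spaces of this manifold. The gradient of an $\iota$-invariant function is tangent to the fixed set. So there are simple closed geodesics $\gamma_j\subset P$ and reals $a_j$ with
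$$w=\nabla L(Y),\qquad L=\sum a_j(\ell_{\gamma_j}+\ell_{\iota\gamma_j}).$$
Put $L_0=\sum a_j\ell_{q(\gamma_j)}$, so that $L\circ\Phi_\sigma=2L_0$. Let $m$ and $m_0$ be the measures associated to $L$ and $L_0$.

We compare (\ref{variational}) for $L$ and $L_0$. All crossings take place in the interior of $P$ or of $\iota P$, so the angle term for $L$ is twice that for $L_0$. For any test function $f$ on $X$,
$$2\int f\circ q\,dm-Q_Y(f\circ q)=2\Big(2\int f\,dm_0-Q_X(f)\Big).$$
Therefore $\|w\|^2=\|\nabla L\|^2\ge2\|\nabla L_0\|^2$, and
$$\|w\|^2=dL(w)=2\,dL_0(v)\le2\|\nabla L_0\|\,\|v\|\le\sqrt2\,\|w\|\,\|v\|.$$
Thus $\|w\|\le\sqrt2\,\|v\|$. \eproof

\section{Common perpendiculars of strata}
A {\em shortest geodesic} for $(\sigma,\tau)$ is a geodesic of length $d(\sigma,\tau)$ from $\overline{\St_\sigma}$ to $\overline{\St_\tau}$. A pair {\em fills} a surface if each complementary region, or {\em face}, is a disk or a once-punctured disk. A face has an even number of sides, which lie alternately on $\sigma$ and $\tau$. An unpunctured face has at least four sides, and we call it a {\em square} if it has exactly four.

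We regard the interior of the support $W$ as a punctured surface. It is filled by the crossing components of $\sigma$ and $\tau$.

\begin{lemma}\label{support}
The distance $d(\sigma,\tau)$ is the same in $S$ and in $W$. If the pair has a shortest geodesic in $\overline{\Teich(W)}$, then it has one in $\overline{\Teich(S)}$ along which every non-peripheral component of $\partial W$ is pinched.
\end{lemma}

{\bf Proof:} Let $\mu$ be the multicurve formed by the discarded components of $\sigma$ and $\tau$ and the non-peripheral components of $\partial W$. By (C) the distance can be measured in the convex set $\overline{\St_\mu}$. This is a product of $\overline{\Teich(W)}$ with a second factor, and in it the equations $\ell_\sigma=0$ and $\ell_\tau=0$ involve only the first factor. \eproof

\begin{lemma}\label{perp}
Let $X_t$, $0<t<\infty$, be a regular parametrization of a geodesic in $\Teich(S)$. Suppose that $\nabla\ell_\sigma$ is a positive multiple of $\dot X_t$ and $\nabla\ell_\tau$ a negative multiple. Suppose also that $\ell_\sigma(X_t)\to0$ as $t\to0$ and $\ell_\tau(X_t)\to0$ as $t\to\infty$. Then the path has length $d(\sigma,\tau)$.
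\end{lemma}

{\bf Proof:} Fix $a<b$ and let $\Pi$ be the nearest point projection to the segment $X_{[a,b]}$. Suppose $Y\ne X_a$ is a point of $\Teich(S)$ with $\ell_\sigma(Y)\le\ell_\sigma(X_a)$. By convexity of $\ell_\sigma$, the geodesic from $X_a$ to $Y$ makes an angle of at least $\pi/2$ with $\nabla\ell_\sigma$, and so with the segment. Hence $\Pi(Y)=X_a$. By continuity $\Pi(\St_\sigma)=X_a$, and likewise $\Pi(\St_\tau)=X_b$. As $\Pi$ is 1-Lipschitz \cite[II.2.4]{BH}, we get $\dwp(X_a,X_b)\le d(\sigma,\tau)$. So the whole path has length at most $d(\sigma,\tau)$. Its ends then converge to points of $\overline{\St_\sigma}$ and $\overline{\St_\tau}$, which gives the reverse inequality. \eproof

The next proposition extends the description of the Farey edges in $\Teich(T)$ as fixed sets of reflections, which is used in \cite{BM} and \cite{BB}. Put $t_0=2\sinh^{-1}(1)$.

\begin{prop}\label{model}
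Let $(\sigma,\tau)$ fill a connected surface $W$. Suppose that all faces are punctured, or that all faces are unpunctured $2m$-gons for a single $m\ge3$. Then there is a shortest geodesic whose interior lies in $\Teich(W)$. In the first case
$$d(\sigma,\tau)=\dl\sqrt{i(\sigma,\tau)},$$
and at the midpoint of this geodesic each edge of the graph $\sigma\cup\tau$ has length $t_0$.
\end{prop}

{\bf Proof:} Set $m=\infty$ in the first case. Let $O_m$ be the orbifold given by a quadrilateral with mirrored sides, three right angles and one angle $\pi/m$. The last vertex is ideal if $m=\infty$. The two sides not meeting this vertex have lengths $t/2$ and $s/2$, where
$$\sinh(t/2)\sinh(s/2)=\cos(\pi/m),$$
and $t\in(0,\infty)$ is a coordinate on the Teichm\"uller space of $O_m$.

Join the center or puncture of each face to the midpoints of its sides. This divides $W$ into $4i(\sigma,\tau)$ quadrilaterals and exhibits $W$ as an orbifold cover of $O_m$, with $\sigma$ and $\tau$ the preimages of the two sides above. Pulling back gives a path $X_t$ in $\Teich(W)$. On $X_t$ the multicurves are geodesic, the edges on $\sigma$ have length $t$, and the edges on $\tau$ have length $s$.

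Choose a finite cover $\widetilde W\to W$, of degree $n$ say, that is regular over $O_m$. The lifted path is the fixed set of the deck group of $\widetilde W\to O_m$, which acts on $\Teich(\widetilde W)$ by isometries. So it is a geodesic, and the gradients of the invariant functions $\ell_{\tilde\sigma}$ and $\ell_{\tilde\tau}$ are tangent to it. By Lemma \ref{perp} its length is $d(\tilde\sigma,\tilde\tau)$. By (D) we have $d(\tilde\sigma,\tilde\tau)\le\sqrt n\,d(\sigma,\tau)$, and so $X_t$ has length at most $d(\sigma,\tau)$. Its closure is therefore a shortest geodesic.

When $m=\infty$ the construction applies in particular to two curves meeting once on $T$. Here the degree over $O_\infty$ is four, the length is $\dl$, and by symmetry the midpoint is at $t=s=t_0$. The remaining claims follow by applying (D) to a common cover of $T$ and $W$ over $O_\infty$. \eproof

For the equality cases we need uniqueness. Define
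$$f_{\sigma,\tau}(X)=\dwp(X,\St_\sigma)^2+\dwp(X,\St_\tau)^2.$$
This function is convex and has infimum $d(\sigma,\tau)^2/2$. The infimum is attained exactly at the midpoints of shortest geodesics.

\begin{lemma}\label{unique}
Let $S$ be connected and $i(\sigma,\tau)>0$. Suppose that some shortest geodesic has its midpoint $M$ in $\Teich(S)$. Then there is no other shortest geodesic, and every minimizing sequence for $f_{\sigma,\tau}$ converges to $M$.
\end{lemma}

{\bf Proof:} Nearest points on closed convex sets are unique, so a second shortest geodesic shares no endpoint with the first. The four endpoints span a quadrilateral whose angles are all at least $\pi/2$. By the flat quadrilateral theorem \cite[II.2.11]{BH} it bounds a convex Euclidean rectangle. This contradicts the negative curvature near $M$.

So $M$ is the only minimum of $f_{\sigma,\tau}$. A small sphere about $M$ is compact, so on it $f_{\sigma,\tau}\ge f_{\sigma,\tau}(M)+\eta$ for some $\eta>0$. By convexity the same bound holds outside the sphere. \eproof

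\section{Bounding strata distances}
Let $(\sigma,\tau)$ fill $W$ and let $P$ be $W$ cut along $\sigma$. Then $\tau$ is cut into $i(\sigma,\tau)$ essential arcs of $P$. Two of these are parallel exactly when a row of squares lies between them. Collapse each such row to a single arc, which does not change the other faces. The doubles of the remaining arcs form a multicurve $\tau'$ on $W^\sigma$, and we let $\sigma'=\partial P$. The pair $(\sigma',\tau')$ fills $W^\sigma$. Its faces consist of two copies of each face of $(\sigma,\tau)$ that is not a square.

\begin{lemma}\label{double}
For $X\in\Teich(W)$ and $Y=\Phi_\sigma(X)$ we have
$$\dwp(Y,\St_{\sigma'})\le\sqrt2\,\dwp(X,\St_\sigma),\qquad\dwp(Y,\St_{\tau'})\le\sqrt2\,\dwp(X,\St_\tau).$$
In particular $d(\sigma',\tau')^2\le2\,d(\sigma,\tau)^2$.
\end{lemma}

{\bf Proof:} By Theorem \ref{cut}, $\Phi_\sigma$ extends to a $\sqrt2$-Lipschitz map of the completions. We have $\ell_{\sigma'}\circ\Phi_\sigma=2\ell_\sigma$, and doubling the arcs of the geodesic $\tau$ shows that $\ell_{\tau'}\circ\Phi_\sigma\le2\ell_\tau$. By continuity the extension maps $\overline{\St_\sigma}$ into $\overline{\St_{\sigma'}}$ and $\overline{\St_\tau}$ into $\overline{\St_{\tau'}}$. \eproof

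We now repeat the construction, this time cutting $W^\sigma$ along $\tau'$. There is one piece for each non-square face $F$ of $(\sigma,\tau)$, namely the double of $F$ along its $\sigma$-sides. No squares remain to be collapsed. The double of this piece is a connected surface $\Sigma_F$ made of four copies of $F$. It carries a filling pair $(\sigma_F,\tau_F)$ with one curve for each side of $F$ and one crossing for each corner. Two applications of Lemma \ref{double} give
\begin{equation}\label{faces}
4\,d(\sigma,\tau)^2\ge\sum_Fd(\sigma_F,\tau_F)^2,\qquad\mbox{while}\qquad4|\chi(W)|=\sum_F|\chi(\Sigma_F)|.
\end{equation}

\begin{lemma}\label{oneface}
For each non-square face $F$ we have $d(\sigma_F,\tau_F)^2\ge\dl^2|\chi(\Sigma_F)|$, with equality if and only if $F$ is punctured.
\end{lemma}

{\bf Proof:} If $F$ is punctured then $|\chi(\Sigma_F)|=i(\sigma_F,\tau_F)$, and Proposition \ref{model} gives equality.

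Let $F$ be an unpunctured $2m$-gon with $m\ge3$. Then $\Sigma_F$ is closed and $\chi(\Sigma_F)=4-2m$. The curves $c_1,\dots,c_{2m}$ coming from the sides form a closed chain, in which each meets its two neighbors once. Delete the last three curves. What is left is a pair $(\sigma_0,\tau_0)$ with $2m-4$ crossings. Its complement consists of the four copies of $F$ glued along the three deleted sides. This is connected, because sides of both kinds were deleted, and it has Euler characteristic zero. So it is an annulus, and its core is the essential curve $c_{2m-1}$. By Lemma \ref{support} and Proposition \ref{model},
$$d(\sigma_F,\tau_F)^2\ge d(\sigma_0,\tau_0)^2=(2m-4)\,\dl^2,$$
and $(\sigma_0,\tau_0)$ has a shortest geodesic along which $c_{2m-1}$ is pinched.

By Proposition \ref{model} again, $(\sigma_F,\tau_F)$ has a shortest geodesic with interior in $\Teich(\Sigma_F)$. If equality held, this would be a second shortest geodesic for $(\sigma_0,\tau_0)$, contrary to Lemma \ref{unique}. \eproof

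{\bf Proof of Theorem \ref{main}:} By Lemma \ref{support} and additivity we may assume that $(\sigma,\tau)$ fills a connected surface $W$. If all faces are punctured then $|\chi(W)|=i(\sigma,\tau)$, and the theorem is Proposition \ref{model}. So assume that some face is unpunctured, that is, $|\chi(W)|<i(\sigma,\tau)$.

{\em The upper bound.} Let $W^*$ be $W$ with a puncture added in each unpunctured face. Consider the map $\Teich(W^*)\to\Teich(W)$, $X^*\mapsto X$, that fills in the new punctures conformally. Its coderivative is the inclusion of the integrable holomorphic quadratic differentials on $X$ into those on $X^*$. The squared Weil-Petersson norm of such a differential $\varphi$ is $\int|\varphi|^2\rho^{-2}$, where $\rho$ is the hyperbolic density. By the Schwarz lemma $\rho_{X^*}>\rho_X$. So the coderivative strictly shortens nonzero covectors, and hence the derivative strictly shortens nonzero vectors. The same inequality shows that the map does not increase $\ell_\sigma$ or $\ell_\tau$.

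Now take the geodesic that Proposition \ref{model} provides in $\Teich(W^*)$. Its image has length less than $\dl\sqrt{i(\sigma,\tau)}$ and runs from $\overline{\St_\sigma}$ to $\overline{\St_\tau}$.

{\em The lower bound.} By (\ref{faces}) and Lemma \ref{oneface} we have $d(\sigma,\tau)^2\ge\dl^2|\chi(W)|$. Suppose that equality holds. Then every unpunctured face is a square. So all faces of $(\sigma',\tau')$ are punctured, which gives
$$i(\sigma',\tau')=2|\chi(W)|,\qquad d(\sigma',\tau')^2=2\,d(\sigma,\tau)^2.$$
Let $X_n\in\Teich(W)$ be a minimizing sequence for $f_{\sigma,\tau}$. By Lemma \ref{double}, $\Phi_\sigma(X_n)$ is a minimizing sequence for $f_{\sigma',\tau'}$, and so it is minimizing on each component of $W^\sigma$. By Lemma \ref{unique} it converges to the surface on which every edge of $\sigma'\cup\tau'$ has length $t_0$.

In the limit $\sigma'$ has length $2|\chi(W)|t_0$ and each component of $\tau'$ has length $2t_0$. Each of the $i(\sigma,\tau)$ arcs of $\tau$ on $X_n$ is at least half as long as the corresponding component of $\tau'$ on $\Phi_\sigma(X_n)$. Therefore
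$$\ell_\sigma(X_n)\to|\chi(W)|\,t_0,\qquad\liminf\ell_\tau(X_n)\ge i(\sigma,\tau)\,t_0.$$
Exchanging the roles of $\sigma$ and $\tau$ for the same sequence gives $\ell_\tau(X_n)\to|\chi(W)|\,t_0$. This contradicts $|\chi(W)|<i(\sigma,\tau)$. \eproof

\section{The closest strata}
By Theorem \ref{main}, every positive distance below $\sqrt2\,\dl$ comes from the punctured torus. We identify $\Teich(T)$ with the upper half plane, so that the strata are the points of $\mathbb Q\cup\{\infty\}$ and $PGL_2(\mathbb Z)$ acts by isometries. Note that $\delta_k=d(\infty,1/k)$.

\begin{lemma}\label{mediant}
If $r$ is the mediant of Farey neighbors $r_1,r_2\in\mathbb Q$, then $d(\infty,r_1)<d(\infty,r)$. In particular $\delta_k<\delta_{k+1}$.
\end{lemma}

{\bf Proof:} There is a reflection in $PGL_2(\mathbb Z)$ that fixes $r_2$ and exchanges $r$ with $r_1$. Its mirror is a geodesic from $r_2$ to a point between $r_1$ and $r$, so it separates $r$ from $\infty$. The geodesic from $\infty$ to $r$ therefore crosses the mirror transversally at a point of $\Teich(T)$. Reflecting the part after the crossing gives a path of the same length from $\infty$ to $r_1$, and this path has a corner. \eproof

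We use two standard trigonometric formulas (see \cite{Buser}). If $c=\cosh(\ell_\alpha/2)$, then the seam joining the two boundary components of $T$ cut along $\alpha$ has length
$$s(c)=\log\frac{c+1}{c-1}.$$
If the slope $\infty$ has length $2a$ and Fenchel-Nielsen twist $2ax$, suitably normalized, then for all integers $n$
\begin{equation}\label{trace}
\cosh(\ell_n/2)=\coth(a)\cosh\big((n-x)a\big).
\end{equation}
The reflection $n\mapsto k-n$ has mirror $\{x=k/2\}$. So $\delta_k$ is twice the distance from $\St_0$ to this mirror, and on the mirror
\begin{equation}\label{mirror}
\cosh(\ell_0/2)=\coth(a)\cosh(ka/2).
\end{equation}

\subsubsection*{Lower bounds}
\begin{lemma}\label{seam}
If $X\in\Teich(T)$ and $c=\cosh(\ell_\alpha(X)/2)$, then $\dwp(X,\St_\alpha)\ge\dl-\sqrt{2\pi s(c)}$.
\end{lemma}

{\bf Proof:} Apply Lemma \ref{double} with $\sigma=\alpha$ and with $\tau$ a curve meeting $\alpha$ once. By Proposition \ref{model}, $d(\sigma',\tau')=\sqrt2\,\dl$. On $\Phi_\alpha(X)$ the curve $\tau'$ is the double of the seam. So (B) and the triangle inequality give $\sqrt2\,\dl\le\sqrt2\,\dwp(X,\St_\alpha)+\sqrt{4\pi s(c)}$. \eproof

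\begin{prop}\label{toruslower}
We have $\delta_2>7.93$. The numbers $\delta_k$ are less than $2\dl$ and converge to $2\dl$. Two curves on $T$ that intersect at least five times have $d>\sqrt2\,\dl$.
\end{prop}

{\bf Proof:} For $k=2$ the right side of (\ref{mirror}) is at least $2$. So Lemma \ref{seam} and (\ref{dnum}) give $\delta_2\ge2\dl-2\sqrt{2\pi\log3}>7.93$. In general the inequalities $\coth a\ge1/a$ and $\cosh y\ge3y/2$ show that the right side of (\ref{mirror}) is at least $3k/4$. Hence for $k\ge2$
\begin{equation}\label{dk}
\delta_k\ge2\dl-2\sqrt{2\pi s(3k/4)}.
\end{equation}
The path from $0$ to $k$ through $\infty$ has length $2\dl$, and by (A) it is not a geodesic. So $\delta_k<2\dl$ and $\delta_k\to2\dl$.

Now consider $d(\infty,p/q)$ with $q\ge5$. By Lemma \ref{mediant} we may assume that $p/q$ is the mediant of two fractions with denominators at most $4$. Up to the symmetries $z\mapsto\pm z+n$ this leaves $1/5$, $2/5$ and $2/7$. The map $z\mapsto(3z-1)/(7z-2)$ shows that $d(\infty,2/7)=d(\infty,3/7)$, and this exceeds $d(\infty,2/5)$ by Lemma \ref{mediant}.

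The pair $(\infty,2/5)$ is equivalent to $(2,-1/2)$. These two slopes are exchanged by $z\mapsto-1/z$, so their midpoint is the square torus. There $\sinh a=1$ and $x=0$, and (\ref{trace}) gives $\cosh(\ell_2/2)=3\sqrt2>15/4$. By Lemma \ref{seam} and (\ref{dk}), both $d(\infty,2/5)$ and $d(\infty,1/5)$ are at least
$$2\dl-2\sqrt{2\pi s(15/4)}>2\dl-3.71>\sqrt2\,\dl.$$
\eproof

\subsubsection*{Upper bounds}
\begin{prop}\label{torusupper}
We have $\delta_2<8$ and $\delta_4<9.327<\sqrt2\,\dl$.
\end{prop}

{\bf Proof:} Let $\alpha$ be a curve on $T$ of length $t$, and put $c=\cosh(t/2)$ and $s=s(c)$. In Riera's formula for $\|\nabla\ell_\alpha\|^2$, each oriented orthogeodesic from $\alpha$ to itself contributes a positive term $R(u)$, where $u$ is the hyperbolic cosine of its length. We keep the following arcs, each with both orientations.
\begin{itemize}
\item The seam, with $u_1=(c^2+1)/(c^2-1)$.
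\item The two simple arcs in the complementary pair of pants that join a boundary component to itself, with $u_2=8c^2/(c^2-1)-1$.
\item The arc homotopic to the path that follows the seam, slides a distance $\theta\le t/2$ along $\alpha$, and follows the seam again in the same direction. It has $u=\cosh^2s+\sinh^2s\cosh\theta$, which is at most $u_3=1+4c^2(c+1)/(c^2-1)^2$.
\end{itemize}
Thus $\frac\pi2\|\nabla\ell_\alpha\|^2\ge G(t)+E(t)$, where, with $\lambda=\log c$,
$$G(t)=t+2R(u_1)=t+4(\lambda\coth\lambda-1),\qquad E(t)=4R(u_2)+2R(u_3).$$
Follow the gradient line of $\ell_0$ down from a point of the mirror at which $\ell_0=L$. By (B),
$$\delta_k\le\sqrt{2\pi}\,I(L),\qquad I(L)=\int_0^L\frac{dt}{\sqrt{G(t)+E(t)}}.$$
For $k=2$ we take $\sinh a=1$ in (\ref{mirror}), which gives $L=2\cosh^{-1}2<2.634$. For $k=4$ we take $\sinh^2a=1/3$, which gives $L=2\cosh^{-1}(10/3)<3.7477$.

The function $G$ is convex, since $\lambda$ is convex in $t$ and $\lambda\coth\lambda$ is convex and increasing. The function $E$ is increasing, since $u_2$ and $u_3$ are decreasing. So on $[b-\frac14,b+\frac14]$ the sum $G+E$ lies above the linear function $G(b)+G'(b)(t-b)+E(b-\frac14)$. The table gives lower bounds $y_-,y_+$ for the values of this linear function at the two endpoints. The linear function with endpoint values $y_\pm$ contributes $1/(\sqrt{y_-}+\sqrt{y_+})$ to the integral, and the last row gives this number rounded up.
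$$\begin{array}{c|cccccc}
b&1&1.5&2&2.5&3&3.5\\\hline
y_-&0.7514&1.2889&1.9050&2.6398&3.5187&4.5499\\
y_+&1.2883&1.8973&2.6199&3.4810&4.4894&5.6402\\
\mbox{integral}&0.49954&0.39798&0.33347&0.28650&0.25034&0.22184
\end{array}$$
On $[0,\frac34]$ we use $G+E\ge t$, which contributes $\sqrt3<1.73206$. The resulting majorant of the integrand has integral at most $3.24955$ over $[0,2.75]$ and at most $3.72173$ over $[0,3.75]$. It exceeds $0.535$ on the first of these intervals and $0.42$ on the second. Therefore $I(2.634)<3.1875$ and $I(3.7477)<3.7208$. Multiplying by $\sqrt{2\pi}$ and using (\ref{dnum}) completes the proof. \eproof

{\bf Proof of Theorem \ref{list}:} The inequalities between the constants follow from Lemma \ref{mediant} and Propositions \ref{toruslower} and \ref{torusupper}. Let $W$ be the support.

If $|\chi(W)|=1$ then $W$ is a one-holed torus, since a pair of pants contains no crossing simple curves. By Lemma \ref{support}, $d(\sigma,\tau)=d(\infty,p/k)$ for some $p$ prime to $k$. If $k\le4$ then $p\equiv\pm1$ modulo $k$, and the distance is $\delta_k$. If $k\ge5$ it exceeds $\sqrt2\,\dl$ by Proposition \ref{toruslower}.

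If $|\chi(W)|\ge2$ then Theorem \ref{main} gives $d(\sigma,\tau)\ge\sqrt2\,\dl$, with equality exactly when $k=|\chi(W)|=2$. Since $|\chi(W)|\le k$, this is the same as $k=2$. \eproof

\subsubsection*{Punctured spheres}
{\bf Proof of Corollary \ref{sphere}:} The support $W$ is planar. So either $|\chi(W)|\ge3$ or $W$ is a four-holed sphere. In the first case $d(\sigma,\tau)\ge\sqrt3\,\dl>11.4>\sqrt2\,\delta_2$. In the second case we use the standard identification of $\Teich(T)$ with $\Teich(W)$, which multiplies distances by $\sqrt2$ and intersection numbers by $2$ (see \cite[Section 5]{BB}). The claim then follows from Theorem \ref{list} for $T$. \eproof

\section{Large intersection numbers}
Sequences of geodesics of bounded length degenerate by twisting about short curves, as in Wolpert's description of their limits \cite{Wcompl}. We prove directly the version that we need.

\begin{lemma}\label{short}
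Let $S$ be connected, let $\alpha_n$ be simple closed curves, and let $X_n\in\Teich(S)$. Suppose that $\ell_{\alpha_n}(X_n)\to\infty$ and $\limsup\dwp(X_n,\St_{\alpha_n})\le\dl$. Then:
\begin{enumerate}
\item $\dwp(X_n,\St_{\alpha_n})\to\dl$, and for large $n$ there are curves $\gamma_n$ with $i(\alpha_n,\gamma_n)=1$ and $\ell_{\gamma_n}(X_n)\to0$.
\item If $S\ne T$, then the boundary $\eta_n$ of the one-holed torus $W(\alpha_n,\gamma_n)$ has $\ell_{\eta_n}(X_n)\to0$.
\end{enumerate}
\end{lemma}

{\bf Proof:} (1) Let $g_n$ be the geodesic from $X_n$ to the nearest point of $\overline{\St_{\alpha_n}}$. Consider its initial part, up to the first point where $\ell_{\alpha_n}=1$. Suppose that for a subsequence the injectivity radius along $\alpha_n$ were uniformly bounded below on this part. By Proposition \ref{energy}, $\log\ell_{\alpha_n}$ would change by a bounded amount, which is false.

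So there are points $Z_n\in g_n$ with $\ell_{\alpha_n}(Z_n)\ge1$ at which the least injectivity radius along $\alpha_n$ tends to zero. A simple closed geodesic avoids the standard cusp neighborhoods and the collars of the simple geodesics disjoint from it. Hence $\alpha_n$ crosses a curve $\gamma_n$ with $\ell_{\gamma_n}(Z_n)\to0$. By (B),
$$\dl\le d(\alpha_n,\gamma_n)\le\dwp(X_n,\St_{\alpha_n})-\dwp(X_n,Z_n)+o(1).$$
It follows that $\dwp(X_n,\St_{\alpha_n})\to\dl$, that $\dwp(X_n,Z_n)\to0$, and that $d(\alpha_n,\gamma_n)\to\dl$. By Theorem \ref{list}, $i(\alpha_n,\gamma_n)=1$ for large $n$. By (B), $\ell_{\gamma_n}(X_n)\to0$.

(2) After applying mapping classes we may assume that $\alpha_n,\gamma_n,\eta_n$ are fixed curves $\alpha,\gamma,\eta$. Fix $0<r<\dl$ and let $Y_n$ be the point of $g_n$ at distance $r$ from $X_n$. Then $\dwp(Y_n,\St_\alpha)\to\dl-r$ and $\dwp(Y_n,\St_\gamma)\to r$. Both limits are less than $\dl$, so by (1) the lengths of $\alpha$ and $\gamma$ on $Y_n$ are bounded. Hence so is the length of $\eta$.

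By Bers' theorem $\alpha\cup\eta$ extends to a pants decomposition of $Y_n$ of bounded length. The bound on $\ell_\gamma$ bounds $\ell_\alpha$ from below and bounds the twist about $\alpha$. So, after applying mapping classes supported outside the torus, every subsequence of $Y_n$ has a further subsequence that converges in $\overline{\Teich(S)}$. The limit $Y$ lies in a stratum $\St_\mu$ with $\mu$ disjoint from $\alpha\cup\gamma$, and it is an interior point of a shortest geodesic for $(\alpha,\gamma)$. By (A) the interior of this geodesic lies in $\St_\mu$.

Let $V$ be the component of $S\smallsetminus\mu$ containing $\alpha\cup\gamma$. The projection of the geodesic to $\overline{\Teich(V)}$ has length at most $\dl$. It is therefore a shortest geodesic for $(\alpha,\gamma)$, and its midpoint is in $\Teich(V)$. If $\eta$ were not a component of $\mu$, it would be non-peripheral in $V$. Lemma \ref{support} would then give a second shortest geodesic, contrary to Lemma \ref{unique}. So $Y\in\overline{\St_\eta}$, and $\limsup\dwp(X_n,\St_\eta)\le r$. As $r$ is arbitrary, (B) gives $\ell_\eta(X_n)\to0$. \eproof

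{\bf Proof of Theorem \ref{accum}:} The first statement is contained in Lemma \ref{mediant} and Proposition \ref{toruslower}. Suppose that $(\sigma_n,\tau_n)$ are filling pairs of distinct types, none of type $(0,k)$, with $d(\sigma_n,\tau_n)\le2\dl$. By Theorem \ref{main} their supports have $|\chi|\le4$, so we may assume that they all fill the same surface $W$. There are finitely many types with a given intersection number. Passing to a subsequence, we find a component $W_0$ of $W$ and curves $\alpha_n\subset\sigma_n$ and $\beta_n\subset\tau_n$ in $W_0$ with $i(\alpha_n,\beta_n)\to\infty$.

Restrict the pairs to $W_0$, and choose $X_n\in\Teich(W_0)$ within $\dl+1/n$ of both strata. By the collar lemma the lengths of $\alpha_n$ and $\beta_n$ on $X_n$ cannot both be bounded. We may assume that $\ell_{\alpha_n}(X_n)\to\infty$. Let $\gamma_n$ be given by Lemma \ref{short}, and put $T_n=W(\alpha_n,\gamma_n)$.

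If $\ell_{\beta_n}(X_n)$ were bounded along a subsequence, then $\beta_n$ would eventually cross neither $\gamma_n$ nor $\partial T_n$. This would give $i(\alpha_n,\beta_n)\le1$. So Lemma \ref{short} also applies to $\beta_n$, and gives a curve $\gamma_n'$ and a torus $T_n'$. Short geodesics do not cross, so for large $n$ the tori $T_n$ and $T_n'$ are equal or disjoint. Since $\alpha_n$ crosses $\beta_n$ they are equal, and then $\gamma_n=\gamma_n'$.

We also have $d(\sigma_n,\gamma_n)\le\dl+o(1)$, so $i(\sigma_n,\gamma_n)=1$ for large $n$. The components of $\sigma_n$ other than $\alpha_n$ therefore miss $\alpha_n\cup\gamma_n$, and so they miss $T_n$. The same holds for $\tau_n$. As the pair fills, $W_0$ is the torus $T_n$. Both $\alpha_n$ and $\beta_n$ meet $\gamma_n$ once, so they form a pair of type $(0,k_n)$ with $k_n\to\infty$.

By assumption $W$ must then have another component. This gives
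$$d(\sigma_n,\tau_n)^2\ge\delta_{k_n}^2+\dl^2\to5\,\dl^2,$$
which contradicts $d(\sigma_n,\tau_n)\le2\dl$. \eproof

\end{document}
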